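\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{A sharp threshold for $\PT$ symmetry breaking in the supersymmetric model of the Riemann zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how $\PT$ symmetry breaks in the supersymmetric system with energies $\zeta(s)\zeta(1-s)$ when $\sigma=\mathrm{Re}\,s$ leaves the critical line. For levels at height $T$ the control parameter is $\lambda=|\sigma-\frac12|\log T$. For every size of the system and every boundary condition, we prove unconditionally that the phases of the energies become uniformly distributed as $\lambda\to\infty$, and that they are not uniformly distributed for small $\lambda$. In particular, the spectrum is real if and only if $\sigma=\frac12$. Averaged over boundary conditions, the crossover is a wrapped Cauchy law, up to an explicit error that vanishes under the Riemann hypothesis. Its initial slope is the proportion of zeros within $o(1/\log T)$ of the line. We also show that the system carries spin-one representations of $SU(2)$.
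\end{abstract}
\maketitle

\section{Introduction}

In supersymmetric quantum mechanics the Hamiltonian factorizes as $A^\dagger A$, and supersymmetry is unbroken when there is a state of zero energy \cite{witten}. Das and Kalauni \cite{das}, and then Kalauni and Milton \cite{milton}, built $A$ from the Riemann zeta function. In the latter model the energies are
\begin{equation}
E(s)=\zeta(s)\zeta(1-s),\qquad s=\sigma+it,
\end{equation}
where $t$ runs through an arithmetic progression.

Kalauni and Panigrahi \cite{kp} examined three symmetries of this system. They related unbroken supersymmetry to the non-trivial zeros, and they found a spin-$\frac12$ representation of $SU(2)$. They also reduced $\PT$ invariance \cite{bender} to the reality of $E(s)$, and concluded that it is broken unless $\sigma=\frac12$ or $t=0$. This conclusion was not proved, and for individual states it fails, because every line $\sigma\ne\frac12$ in the critical strip carries infinitely many real energies. Two questions remain. Does the spectrum as a whole detect the critical line? How far from the line must one move to destroy the symmetry?

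Our main result, Theorem~\ref{thm:threshold}, answers both for every progression. At height $T$ the transition occurs when $|\sigma-\frac12|$ is of order $1/\log T$. Theorem~\ref{thm:crossover} describes the crossover inside this window and connects it to the horizontal distribution of the zeros. Neither theorem assumes the Riemann hypothesis (RH).

The closest earlier results concern a fixed line $\sigma>\frac12$ or the critical line itself. On a fixed line, Lagarias \cite{lagarias} and Li \cite{li} studied the argument of the completed zeta function for continuous $t$. The approximation of $\zeta$ by finite Euler products along progressions \cite{reich} is also classical, and it would give a qualitative form of Theorem~\ref{thm:threshold}(a) for fixed $\sigma$. On the critical line, Li and Radziwi\l\l\ \cite{lr} evaluated mollified moments along progressions. Aizenman and Warzel \cite{aw} showed how analyticity forces Cauchy laws. The resulting law for $\zeta'/\zeta$ on the line was stated by Sodin \cite{sodin} under RH. Najnudel and Nikeghbali \cite{nn} proved it assuming only that almost all zeros lie within $o(1/\log T)$ of the line. To our knowledge, the threshold on individual progressions and the crossover at distance $\lambda/\log T$ have not been obtained before.

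In the next section we define the system, and in the third we count its zero modes. The fourth section contains the results on $\PT$ symmetry and the fifth treats $SU(2)$. The two theorems are proved in the appendices.

\section{Supersymmetric System and Riemann zeta function}

Fix $0<\sigma<1$, a step $\omega>0$ and a real twist $\tau$, and put $a=e^{2\pi/\omega}$. The functions
\begin{equation}
e_n(x)=\frac{x^{-s_n}}{\sqrt{\log a}},\qquad s_n=\sigma+i(\tau+n\omega),\quad n\in\mathbb Z,
\end{equation}
form an orthonormal basis of $L^2([1,a],x^{2\sigma-1}dx)$. The twist fixes the boundary condition. The Hilbert space of Ref.~\cite{kp} is the case $\sigma=\frac12$, $\tau=0$, with $\omega$ the ordinate of a zero.

As in Refs.~\cite{milton,kp}, let $\Omega x^{-s}=\zeta(s)x^{-s}$ and $\Omega^\dagger x^{-s}=\zeta(1-s)x^{-s}$, and set $A=x^{-i\omega}\Omega$ and $A^\dagger=\Omega^\dagger x^{i\omega}$. Then
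\begin{equation}\label{eq:shift}
Ae_n=\zeta(s_n)e_{n+1},\qquad A^\dagger e_{n+1}=\zeta(1-s_n)e_n .
\end{equation}
For $\sigma=\frac12$ the dagger is the Hilbert space adjoint. The partner Hamiltonians $H_-=A^\dagger A$ and $H_+=AA^\dagger$ are diagonal:
\begin{equation}
H_-e_n=E_ne_n,\qquad H_+e_{n+1}=E_ne_{n+1},\qquad E_n=E(s_n).
\end{equation}

We write $\zeta(s)=\chi(s)\zeta(1-s)$ and $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)=\xi(1-s)$. The non-trivial zeros are denoted by $\rho=\frac12+\eta+i\gamma$ and counted with multiplicity, and $N(T)$ is the number with $0<\gamma\le T$. The notation $X\ll Y$ means $X=O(Y)$.

\section{Unbroken and Broken Supersymmetry}

The factor $\chi$ has no zeros or poles in the critical strip, so $E_n=0$ exactly when $\zeta(s_n)=0$. The numbers of bosonic and fermionic zero modes are therefore
\begin{equation}
n_B=n_F=\#\{n:\zeta(s_n)=0\}.
\end{equation}
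Supersymmetry is unbroken precisely when the progression meets a zero. In the setting of Ref.~\cite{kp} both $n=1$ and $n=-1$ contribute, so $n_B\ge2$. A similar tuning of a circle to a zero appears in the $\zeta$-cycles of Connes and Consani \cite{cc}.

For $\sigma=\frac12$, the values $|\zeta(s_n)|$ become arbitrarily small on every progression \cite{lr}. The bottom of the spectrum is thus zero even when supersymmetry is broken. Zero modes record individual zeros, whereas the breaking of $\PT$ symmetry will turn out to depend on the zeros collectively.

\section{$\PT$ Unbroken and Broken Symmetry}

On the doubled interval of Ref.~\cite{kp}, the antilinear map $\PT$ sends $|x|^{-s}$ to $|x|^{-\bar s}$, reversing the twist. It takes a state of energy $E(s)$ to one of energy $\overline{E(s)}$. The symmetry is unbroken on a level when its energy is real, which is Eq.~(13) of Ref.~\cite{kp}. We measure the breaking by the phase
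\begin{equation}
\varphi(t)=\arg E(\tfrac12+\delta+it)\in(-\pi,\pi],\qquad \delta=\sigma-\tfrac12,
\end{equation}
with $\varphi=0$ where $E=0$. On the critical line $E=|\zeta|^2$, so $\varphi$ vanishes identically. Changing the sign of $\delta$ or of $t$ conjugates $E$, so we take $0<\delta<\frac12$ and $t>0$.

For large $T$ put
\begin{equation}
L=\log T,\qquad \lambda=\delta L,\qquad \Lambda=(\tau+\omega\mathbb Z)\cap[T,2T].
\end{equation}
We write $\av{\cdot}_\Lambda$ for the average over the levels $t\in\Lambda$, and $\av{\cdot}_T$ for the average over all $t\in[T,2T]$. Up to $O(1/T)$, the second is the mean of the first over the twist.

For fixed $\delta$, the energy is real for at least $TL/\pi-O(T)$ values of $t\in[T,2T]$. This is essentially known \cite{lagarias,li}, and we derive it at the end of Appendix~\ref{app:B}. A correct form of the criterion of Ref.~\cite{kp} must therefore concern the whole spectrum.

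\subsection{The threshold}

\begin{theorem}\label{thm:threshold}
Fix $\omega>0$. The following hold for all large $T$, uniformly in $\tau\in\mathbb R$ and $0<\delta<\frac12$.

(a) For every integer $k\ge1$,
\begin{equation}
\big|\av{e^{ik\varphi}}_\Lambda\big|\le C_{k,\omega}\,e^{-\lambda/(60k)}.
\end{equation}

(b) There are $c,C>0$, depending only on $\omega$, such that for $\lambda\le c$ at least a proportion $c$ of the levels in $\Lambda$ satisfy
\begin{equation}
E\ne0,\qquad |\varphi|\le C(\lambda+T^{-1/10}).
\end{equation}
\end{theorem}

By Weyl's criterion, part (a) shows that the phases become uniformly distributed whenever $\lambda\to\infty$, however slowly. Part (b) shows that they do not when $\lambda\le\min(c,c/C)$. The scale $1/\log T$ is therefore exact. No Diophantine condition is placed on $\omega$, so the theorem includes the choice $\omega=\gamma$ of Ref.~\cite{kp}.

\begin{corollary}
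For every $\omega$ and $\tau$, and every fixed $\sigma\neq\frac12$ in $(0,1)$, the indices $n$ with $E_n$ real have density zero. The spectrum of $H_\pm$ is real if and only if $\sigma=\frac12$.
\end{corollary}

\begin{proof}
For fixed $\delta$ we have $\lambda\to\infty$, and the uniform measure gives no mass to $\{0,\pi\}$. Now sum over dyadic ranges of $|t|$.
\end{proof}

\subsection{The crossover}

Define
\begin{equation}
q_T(x)=\frac{2\pi}{TL}\,\#\{\rho:\ T<\gamma\le2T,\ |\eta|>x/L\}.
\end{equation}
Asymptotically, this is the proportion of zeros farther than $x/\log T$ from the line. Under RH it vanishes. Without RH, one has $q_T(x)\ll e^{-x/4}$ by Selberg's density theorem \cite{selberg}. One also has $q_T(x)\le\frac13+o(1)$, since at least two thirds of these zeros are simple and on the line \cite{af}.

\begin{theorem}\label{thm:crossover}
Fix $\lambda>0$ and $k\ge1$, put $\delta=\lambda/L$, and let $T\to\infty$.

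(a) We have
\begin{equation}
\big|\av{e^{ik\varphi}}_T-e^{-k\lambda}\big|\le k\lambda\,q_T(\lambda)+o(1).
\end{equation}

(b) If $\lambda\le\frac14$ and $\varepsilon=\lambda^{1/8}$, then, with an absolute implied constant,
\begin{equation}\label{eq:slope}
\frac{\av{1-\cos\varphi}_T}{\lambda}=1-q_T(\varepsilon)+O\big(q_T(\lambda)-q_T(\varepsilon)+\varepsilon\big)+o(1).
\end{equation}

(c) For fixed $\tau$ and $0<\omega_1<\omega_2$,
\begin{equation}
\int_{\omega_1}^{\omega_2}\big|\av{e^{ik\varphi}}_\Lambda-\av{e^{ik\varphi}}_T\big|\,d\omega\ll T^{-1/3}L .
\end{equation}
\end{theorem}

The numbers $e^{-|k|\lambda}$ are the Fourier coefficients of the wrapped Cauchy density
\begin{equation}\label{eq:law}
P_\lambda(\varphi)=\frac1{2\pi}\,\frac{\sinh\lambda}{\cosh\lambda-\cos\varphi}.
\end{equation}
So if $q_T(\lambda)\to0$, and in particular under RH, the phases have the limit law (\ref{eq:law}). The fraction of levels with $\mathrm{Re}\,E<0$ then tends to $\pi^{-1}\arctan(\sinh\lambda)$. The bound in (c) is summable along $T=2^j$. Along that sequence, the same law therefore holds for the spectrum of a single Hamiltonian, for almost every $\omega$.

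Under RH, part (a) is an application of the principle of Ref.~\cite{aw} to the ratio of $\xi$-functions studied in Ref.~\cite{lagarias}. The additional work concerns zeros off the line, whose effect part (b) determines to first order.

\begin{corollary}\label{cor:slope}
Let $T\to\infty$ along a sequence on which $q_T(x)\to q(x)$ for all $x>0$. Let $\kappa=1-q(0^+)$, the proportion of zeros within $o(1/\log T)$ of the line. Then $\frac23\le\kappa\le1$ and
\begin{equation}
\lim_{\lambda\to0}\ \limsup_{T}\ \Big|\frac{\av{1-\cos\varphi}_T}{\lambda}-\kappa\Big|=0 .
\end{equation}
Consequently, the law (\ref{eq:law}) holds for every $\lambda>0$ if and only if $q_T(x)\to0$ for every $x>0$.
\end{corollary}

\begin{proof}
Both $q(\lambda)$ and $q(\varepsilon)$ tend to $q(0^+)$, so the formula follows from Eq.~(\ref{eq:slope}). If (\ref{eq:law}) holds for all $\lambda$, then $\av{1-\cos\varphi}_T\to1-e^{-\lambda}$, so $\kappa=1$ along every such sequence. The functions $q_T$ are monotone and bounded, so by Helly's theorem every sequence has a subsequence on which they converge. Hence $q_T(x)\to0$. The converse is Theorem~\ref{thm:crossover}(a).
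\end{proof}

\section{$SU(2)$ symmetry}

Take $\sigma=\frac12$. Following Ref.~\cite{kp}, set $J_-=A/\sqrt b$, $J_+=A^\dagger/\sqrt b$ and $J_0=\frac12[J_+,J_-]$, with a constant $b>0$. Only spin $\frac12$ was found there. The general condition is as follows.

\begin{proposition}
Let $\nu\ge2$, and suppose that $E_1,\dots,E_{\nu-1}$ are non-zero. The span of $e_1,\dots,e_\nu$ is invariant and carries the representation of spin $(\nu-1)/2$ if and only if
\begin{equation}\label{eq:parabola}
E_n=b\,n(\nu-n),\qquad 0\le n\le\nu .
\end{equation}
\end{proposition}

\begin{proof}
By Eq.~(\ref{eq:shift}), invariance means $E_0=E_\nu=0$. We have $J_0e_n=(E_n-E_{n-1})e_n/2b$. Thus $[J_0,J_-]=-J_-$ holds on the span exactly when $E_{n+1}-2E_n+E_{n-1}=-2b$ for $0<n<\nu$. The relation for $J_+$ is its adjoint. The unique solution is Eq.~(\ref{eq:parabola}), and it gives $J_0e_n=(\frac{\nu+1}2-n)e_n$.
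\end{proof}

Suppose that $\zeta(\frac12+i\gamma)=0$, and take $\tau=-\gamma$. The step $\omega=\gamma$ gives the doublet of Ref.~\cite{kp}. The step $\omega=2\gamma/3$, which corresponds to an antiperiodic boundary condition, gives
\begin{equation}
E_0=E_3=0,\qquad E_1=E_2=|\zeta(\tfrac12+i\gamma/3)|^2 .
\end{equation}
If $E_1\neq0$, this is a \emph{spin-one} representation with $b=E_1/2$. The first zero qualifies, since no zero lies below it. At most $N(T/3)$ of the ordinates up to $T$ fail the condition, so by Ref.~\cite{af} at least $(\frac13-o(1))N(T)$ of them give a triplet.

\section{Conclusion}

We have replaced the $\PT$ criterion of Ref.~\cite{kp} by a proved statement about the spectrum of every system in the family. The spectrum is real only on the critical line, and its phases become uniform beyond a window whose width is of exact order $1/\log T$. Inside the window, the initial rate of symmetry breaking measures the proportion of zeros at the line. The $SU(2)$ structure is not limited to spin $\frac12$.

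We have not proved the crossover law for any one prescribed step, such as $\omega=\gamma$. Theorem~\ref{thm:crossover} requires an average over the twist or a typical step. The exponent $1/(60k)$ is not optimized, and we have not decided whether Eq.~(\ref{eq:parabola}) has solutions with $\nu\ge4$.

\appendix

\section{Derivation of Theorem~\ref{thm:threshold}}\label{app:A}

We follow Selberg \cite{selberg} in bounding a mollified mean square on the critical line and interpolating to the right. The treatment of the progression by Poisson summation follows Ref.~\cite{lr}. The Fourier expansion of smooth sieve weights is a standard device; see Ref.~\cite{gt}. Implied constants may depend on $k$ and $\omega$, but not on $\tau$ or $\delta$.

Put $\psi(t)=t\log(t/2\pi)-t-\pi/4$. Stirling's formula gives
\begin{equation}\label{eq:chi}
\chi(\tfrac12+\delta+it)=(t/2\pi)^{-\delta}e^{-i\psi(t)}\big(1+O(1/t)\big).
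\end{equation}
Since $E=\zeta^2/\chi$, at points where $\zeta(s)\ne0$ we have
\begin{equation}\label{eq:phase}
e^{i\varphi}=e^{i\psi}\,\frac{\zeta(s)}{\overline{\zeta(s)}}\,\big(1+O(1/t)\big),\qquad s=\tfrac12+\delta+it .
\end{equation}
This also holds for $\delta=0$. As $\psi''(t)=1/t$, van der Corput's second derivative test \cite[Theorem 5.9]{titch} gives
\begin{equation}\label{eq:vdc}
\sum_t e^{\pm ik\psi(t)+ixt}\ll T^{1/2},
\end{equation}
uniformly in real $x$, where $t$ runs over any set of consecutive points of $\Lambda$.

\subsection{Mean values on a progression}

For a function $f$ on $\mathbb R$, and with $\mu$ the M\"obius function, put
\begin{equation}
D_f(s)=\sum_{n\ge1}f\Big(\frac{\log n}L\Big)n^{-s},\qquad M_f(s)=\sum_{n\ge1}\mu(n)f\Big(\frac{\log n}L\Big)n^{-s}.
\end{equation}

\begin{lemma}\label{lem:mean}
Let $F=\prod_{j=1}^rD_{f_j}M_{g_j}$, where $r$ is fixed and the $f_j,g_j$ are smooth. Suppose that each of them vanishes to the right of some positive point, and that these $2r$ points have sum at most $\frac34$. Then, uniformly in real $t_0$,
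\begin{equation}
\sum_{|n|\le2T/\omega}|F(\tfrac12+it_0+in\omega)|^2\ll T .
\end{equation}
The constant depends only on $r$, $\omega$ and bounds on $[-1,1]$ for the $f_j,g_j$ and their derivatives.
\end{lemma}

\begin{proof}
Write $F(s)=\sum_{n\le T^{3/4}}c(n)n^{-s}$. We first show that for coprime $l,m$,
\begin{equation}\label{eq:twist}
C(l,m):=\sum_n\frac{c(ln)\overline{c(mn)}}n\ll(lm)^{1/8}.
\end{equation}
Cut each weight $f$ off smoothly on $[-1,0]$ and apply Fourier inversion to $e^yf(y)$. This gives $f(\log n/L)=\int\tilde f(u)n^{-(1+iu)/L}du$ with $\tilde f$ rapidly decreasing. Hence $c(n)$ is an integral over $u\in\mathbb R^{2r}$, against a rapidly decreasing weight, of the multiplicative coefficients $c_u(n)$ of
\begin{equation}
\prod_{j=1}^r\frac{\zeta(s+z_j)}{\zeta(s+z_{r+j})},\qquad z_j=\frac{1+iu_j}L .
\end{equation}
Let $U\ge2$ bound the coordinates of $u$ and of a second such vector $u'$. With $d_{2r}$ the $2r$-fold divisor function and $p$ prime,
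\begin{equation}
|c_u(n)|\le d_{2r}(n)n^{-1/L},\qquad |c_u(p)|\le2r\,p^{-1/L}\min\Big(1,\frac{U\log p}L\Big).
\end{equation}
Splitting at $p=e^{L/U}$ and $p=e^L$, Mertens' estimates give $\sum_p|c_u(p)|^2/p\ll\log U$.

The sum $\sum_nc_u(ln)\overline{c_{u'}(mn)}/n$ is an absolutely convergent Euler product. Its factor at $p\nmid lm$ is $1+O(|c_u(p)c_{u'}(p)|/p+p^{-2})$. Its factor at $p^e\,\|\,lm$ is $O(d_{2r}(p^e))$. By Cauchy's inequality and the divisor bound, the product is $\ll(lm)^{1/8}U^{O(1)}$. Integration over $u$ and $u'$ proves Eq.~(\ref{eq:twist}).

Next choose a Schwartz function $K\ge0$ with $K\ge1$ on $[-2,2]$ and Fourier transform supported in $[-1,1]$. We have
\begin{equation}
|F(\tfrac12+it)|^2=\sum_{(l,m)=1}\frac{C(l,m)}{\sqrt{lm}}\Big(\frac lm\Big)^{-it}.
\end{equation}
Insert the weight $K(n\omega/T)$ and apply Poisson summation in $n$. The sum in the lemma is then $\ll T\sum(lm)^{-3/8}$. Here the sum runs over integers $j$ and coprime $l,m\le T^{3/4}$ with
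\begin{equation}
|\log(l/m)-2\pi j/\omega|\le1/T .
\end{equation}
Consider the range $Q\le lm<2Q$. Only $O(\log2Q)$ values of $j$ occur. If distinct fractions $l/m$ and $l'/m'$ belong to the same $j$, then $lm'$ and $l'm$ are distinct integers of size $O(Q)$. The logarithms of the fractions thus differ by $\gg1/Q$, and each $j$ admits $O(1+Q/T)$ fractions. Summing over powers of two $Q\le T^{3/2}$,
\begin{equation}
\sum_QQ^{-3/8}(1+Q/T)\log2Q\ll1+T^{-1/16}L\ll1 .
\end{equation}
\end{proof}

Now let $\theta=1/(10k)$. Fix a smooth $v$ with $0\le v\le1$, equal to $1$ on $(-\infty,\theta/2]$ and to $0$ on $[\theta,\infty)$. Put $D=D_v$ and $M=M_v$.

\begin{lemma}\label{lem:zeta}
Let $t$ run over the points in $[T/2,3T]$ of any progression of step $\omega$, and put $s_0=\frac12+it$. Then
\begin{equation}\label{eq:moll}
\sum_t|\zeta(s_0)M(s_0)|^2\ll T,
\end{equation}
and for $\lambda\le1$,
\begin{equation}\label{eq:diff}
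\sum_t|\zeta(s_0+\delta)-\zeta(s_0)|^2|M(s_0)|^2\ll T(\lambda+T^{-1/10})^2 .
\end{equation}
\end{lemma}

\begin{proof}
The approximate functional equation \cite[Ch.~IV]{titch} states that for $2\pi xy=t$ and $x,y\ge1$,
\begin{equation}
\zeta(s)=\sum_{n\le x}n^{-s}+\chi(s)\sum_{n\le y}n^{s-1}+O\big(x^{-\sigma}\log t+t^{1/2-\sigma}y^{\sigma-1}\big).
\end{equation}
Put $x=T^u$, and average over $u$ with a fixed smooth probability density supported in $[0.45,0.55]$ and symmetric about $\frac12$. Let $w(y)$ be the probability that $u\ge y$. Put $\alpha=\log(t/2\pi T)/L$, so that $|\alpha|\le0.01$. Using Eq.~(\ref{eq:chi}), we obtain for $0\le\lambda\le1$
\begin{equation}\label{eq:afe}
\zeta(s_0+\delta)=D_{f_\lambda}(s_0)+e^{-i\psi(t)}\,\overline{D_{g_{\lambda,\alpha}}(s_0)}+O(T^{-1/5}),
\end{equation}
where
\begin{equation}
f_\lambda(y)=e^{-\lambda y}w(y),\qquad g_{\lambda,\alpha}(y)=e^{\lambda(y-1-\alpha)}w(y-\alpha).
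\end{equation}
Since $M(s_0)\ll T^{1/20}$, the error term times $M$ is $O(T^{-3/20})$.

The parameter $\alpha$ depends on $t$. We remove this dependence with the inequality $\sup|h|^2\ll\int(|h|^2+|h'|^2)$ on $[-0.01,0.01]$, applied to $h(\alpha)=D_{g_{\lambda,\alpha}}(s_0)M(s_0)$. All the zeta weights that arise vanish beyond $0.56$, and $v$ vanishes beyond $0.1$. Lemma~\ref{lem:mean} with $\lambda=0$ now gives Eq.~(\ref{eq:moll}).

The weights $(f_\lambda-f_0)/\lambda$ and $(g_{\lambda,\alpha}-g_{0,\alpha})/\lambda$ have uniformly bounded derivatives of each order in $y$ and $\alpha$. The same argument applied to them gives Eq.~(\ref{eq:diff}).
\end{proof}

\subsection{Proof of part (a)}

Put $X_1=\zeta M-1$ and $X_2=DM-1$. Let $X$ be any one of $X_1$, $X_2$ and $X_2^k$. We claim that
\begin{equation}\label{eq:decay}
\av{|X(\tfrac12+\delta+it)|^2}_\Lambda^{1/2}\ll T^{-\theta\delta/6}.
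\end{equation}
Consider the vector $\Phi(z)$, indexed by $t\in\Lambda$, with components
\begin{equation}
e^{z^2}\,\frac{s-1}{s+1}\,X(s),\qquad s=\tfrac12+z+it,
\end{equation}
and with norm $\av{|\cdot|^2}_\Lambda^{1/2}$. It is analytic and bounded on the strip $0\le\mathrm{Re}\,z\le\frac32$.

On $\mathrm{Re}\,z=0$ its norm is $O(1)$. For $|\mathrm{Im}\,z|\le T/2$ this follows from Lemmas~\ref{lem:mean} and~\ref{lem:zeta}, which are uniform under translation of the progression. Note that $(DM)^k$ is admissible in Lemma~\ref{lem:mean}, because $2k\theta=\frac15$. For $|\mathrm{Im}\,z|>T/2$ the Gaussian dominates the polynomial growth of $X$.

On $\mathrm{Re}\,z=\frac32$ the norm is $O(T^{-\theta/4})$. Indeed, by M\"obius inversion the coefficients of $X_1$ and $X_2$ vanish for $n\le T^{\theta/2}$, and they are bounded by $d_2(n)$. The three-lines theorem, applied to the scalar product of $\Phi$ with an arbitrary unit vector, proves Eq.~(\ref{eq:decay}).

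Now evaluate all functions at $s=\frac12+\delta+it$, and put $P=D\overline M$. If $|X_1|,|X_2|\le\frac12$, then
\begin{equation}
\frac{\zeta}{\overline\zeta}=\frac{1+X_1}{1+\overline{X_1}}\,\frac{\overline M}M,\qquad P=(1+X_2)\frac{\overline M}M .
\end{equation}
Together with Eq.~(\ref{eq:phase}), this gives
\begin{equation}\label{eq:approx}
e^{ik\varphi}-e^{ik\psi}P^k\ll|X_1|+|X_2|+|X_2|^k+1/T .
\end{equation}
If $|X_1|>\frac12$ or $|X_2|>\frac12$, Eq.~(\ref{eq:approx}) is trivial, because $|P|=|1+X_2|$. This covers the zeros of $\zeta$. By Eq.~(\ref{eq:decay}), the mean of the right side over $\Lambda$ is $O(T^{-\theta\delta/6})$.

Finally, $P^k$ is a linear combination of exponentials $e^{ixt}$. The absolute values of its coefficients sum to $O(T^{k\theta})=O(T^{1/10})$. Equation~(\ref{eq:vdc}) therefore gives $\av{e^{ik\psi}P^k}_\Lambda\ll T^{-2/5}$. Since $T^{-\theta\delta/6}=e^{-\lambda/(60k)}$, part (a) follows.

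\subsection{Proof of part (b)}

Take $k=1$. We first show that
\begin{equation}\label{eq:first}
\av{\zeta(s_0)M(s_0)}_\Lambda=1+o(1).
\end{equation}
Use Eq.~(\ref{eq:afe}) with $\lambda=0$, and expand the product of its second term with $M$. The weights $w(\log n/L-\alpha)$ are bounded and monotone in $t$. By partial summation and Eq.~(\ref{eq:vdc}), this product has mean
\begin{equation}
\ll T^{-1/2}\sum_{n\le T^{0.56}}\ \sum_{m\le T^{0.1}}(nm)^{-1/2}\ll T^{-0.17}.
\end{equation}

The first term gives $D_wM=1+\sum c(n)n^{-s_0}$, summed over $T^{1/20}<n\le T^{0.65}$, with $|c(n)|\le d_2(n)$. Writing $\|\cdot\|$ for the distance to the nearest integer, we have
\begin{equation}
\av{n^{-it}}_\Lambda\ll\min\Big(1,\frac1{T\|\omega\log n/2\pi\|}\Big).
\end{equation}
For $Q<n\le2Q$, the numbers $\omega\log n/2\pi$ are $\gg1/Q$ apart and lie in an interval of bounded length. These minima therefore sum to $O(1+QL/T)=O(1)$. Each dyadic block contributes $O(Q^{-1/3})$, which proves Eq.~(\ref{eq:first}).

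Let $p_0$ be the proportion of levels with $|\zeta(s_0)M(s_0)|\ge\frac12$. Equations~(\ref{eq:first}) and~(\ref{eq:moll}) and Cauchy's inequality give $1-o(1)\le\frac12+O(\sqrt{p_0})$. Hence $p_0\ge2c_1$ for some $c_1=c_1(\omega)>0$.

By Eq.~(\ref{eq:diff}) and Chebyshev's inequality, outside a proportion $c_1$ of the levels we have $|\zeta(s_0+\delta)-\zeta(s_0)||M(s_0)|\ll\lambda+T^{-1/10}$. At least a proportion $c_1$ of the levels thus satisfy
\begin{equation}
\frac{\zeta(s_0+\delta)}{\zeta(s_0)}=1+O(\lambda+T^{-1/10}).
\end{equation}
For small $\lambda$ these levels have $E\neq0$. Compare Eq.~(\ref{eq:phase}) at $\delta$ with the same equation at $\delta=0$, where the phase vanishes. This gives $\varphi\ll\lambda+T^{-1/10}$ and proves part (b).

\section{Derivation of Theorem~\ref{thm:crossover}}\label{app:B}

We use the Riemann--von Mangoldt formula, its consequence $N(t+1)-N(t)\ll\log t$, and two unconditional estimates of Selberg and Fujii \cite[Ch.~IX, in particular \S\S9.24--9.25]{titch}:
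\begin{equation}\label{eq:inputs}
\sum_{0<\gamma\le T}|\eta|\ll T,\qquad \int_0^{3T}\big(N(t+1/L)-N(t)\big)^2dt\ll T .
\end{equation}
The first implies $q_T(x)\ll1/x$.

Write $\xi(s)^2=B(s)E(s)$, where $B(s)=\frac14s^2(s-1)^2\pi^{-1/2}\Gamma(\frac s2)\Gamma(\frac{1-s}2)$. The function $B$ is positive on the critical line, and $B'/B\ll1$ in the critical strip for $t\ge1$. Hence, apart from finitely many $t\in[T,2T]$,
\begin{equation}\label{eq:theta}
e^{-i\varphi(t)}=\Theta(t)\big(1+O(\delta)\big),\qquad \Theta(t)=\frac{\xi(\frac12-\delta+it)}{\xi(\frac12+\delta+it)},\qquad|\Theta|=1 .
\end{equation}

\subsection{Proof of part (a)}

The idea is to write $\Theta$ as the phase of a bounded analytic function, by reflecting the distant zeros to the left of the line. Put $\eta^*=\eta$ if $|\eta|\le\delta$, and $\eta^*=-|\eta|$ otherwise. Define
\begin{equation}
G(z)=\prod_\rho\frac{z-i\gamma-\eta^*-\delta}{z-i\gamma-\eta^*+\delta},
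\end{equation}
with the factors for $\gamma$ and $-\gamma$ taken together. By the Hadamard product, the same expression with $\eta$ in place of $\eta^*$ equals $\Theta(t)$ at $z=it$.

Zeros off the line come in pairs $\pm\eta$ with the same $\gamma$. Put $Z=z-i\gamma$. A zero on the line contributes $(Z-\delta)/(Z+\delta)$. A pair with $|\eta|\le\delta$ contributes
\begin{equation}
\frac{Z-(\delta+\eta)}{Z+(\delta+\eta)}\cdot\frac{Z-(\delta-\eta)}{Z+(\delta-\eta)} .
\end{equation}
These factors are unimodular on the imaginary axis, and they are the same in $G$ and in $\Theta$. A pair with $|\eta|>\delta$ contributes $f^2$ to $G$, where $f=(Z+|\eta|-\delta)/(Z+|\eta|+\delta)$. On the imaginary axis it contributes $f/\bar f=f^2/|f|^2$ to $\Theta$.

All these factors are analytic and bounded by $1$ for $\mathrm{Re}\,z\ge0$, so the same is true of $G$. Moreover,
\begin{equation}\label{eq:V}
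G(it)=e^{-V(t)}\Theta(t),\qquad V(t)=\sum_{|\eta|>\delta}\ \int_{|\eta|-\delta}^{|\eta|+\delta}\frac{y\,dy}{(t-\gamma)^2+y^2}.
\end{equation}
Each term of $V$ has integral $2\pi\delta$ over $\mathbb R$, of which $O(\delta/d)$ comes from $|t-\gamma|>d$. Any subset of the terms therefore has mean
\begin{equation}\label{eq:mass}
\frac{2\pi\delta}T\,\#\{\text{zeros of the subset with }T<\gamma\le2T\}+O(\delta L^2/T).
\end{equation}
In particular, $\av V_T=\lambda q_T(\lambda)+o(1)$.

Next we evaluate $G$ on $\mathrm{Re}\,z=2$. For $\frac32\le\mathrm{Re}\,z\le\frac52$ and $t=\mathrm{Im}\,z\in[T,2T]$,
\begin{equation}
\sum_\rho\frac1{z-i\gamma-\eta^*}=\frac{\xi'}{\xi}(\tfrac12+z)+O(R(t))=\frac L2+O(1+R(t)),\qquad R(t)=\sum_\rho\frac{|\eta|}{1+(t-\gamma)^2}.
\end{equation}
Here $\av R_T\ll1$ by Eq.~(\ref{eq:inputs}). Integrating over $2-\delta\le\mathrm{Re}\,z\le2+\delta$ gives $\log G(2+it)=-\lambda+O(\delta(1+R(t)))$. The exponential is Lipschitz on the left half-plane, so
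\begin{equation}
\av{G(2+it)^k}_T=e^{-k\lambda}+O(k\delta).
\end{equation}

Since $G^k$ is bounded and analytic, $G(2+it)^k$ is the convolution of $G(it)^k$ with $2/(\pi(4+t^2))$. This convolution changes the indicator of $[T,2T]$ by $O(L)$ in the $L^1$ norm. Hence $\av{G(it)^k}_T=e^{-k\lambda}+o(1)$. With Eqs.~(\ref{eq:theta}) and~(\ref{eq:V}), we obtain
\begin{equation}\label{eq:master}
\av{e^{-ik\varphi}}_T-e^{-k\lambda}=\av{(1-e^{-kV})e^{-ik\varphi}}_T+o(1).
\end{equation}
As $0\le1-e^{-kV}\le kV$, part (a) follows.

\subsection{Proof of part (b)}

Since $\lambda\le\frac14$, we have $\lambda\le\varepsilon/2$. Write $V=V_1+V_2$, where $V_2$ contains the zeros with $\varepsilon<|\eta|L\le1/\varepsilon$. By Eq.~(\ref{eq:mass}) and $q_T(1/\varepsilon)\ll\varepsilon$,
\begin{equation}\label{eq:split}
\av{V_2}_T=\lambda q_T(\varepsilon)+O(\lambda\varepsilon)+o(1),\qquad
\av{V_1}_T=\lambda\big(q_T(\lambda)-q_T(\varepsilon)\big)+O(\lambda\varepsilon)+o(1).
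\end{equation}
In the integrals defining $V_2$ we have $\varepsilon/2\le yL\le2/\varepsilon$. Thus
\begin{equation}
V_2\le16\lambda\varepsilon^{-3}W,\qquad W(t)=\sum_\rho\frac1{1+L^2(t-\gamma)^2}.
\end{equation}
Group the zeros within $T/2$ of $t$ into intervals of length $1/L$; the remaining zeros contribute $O(1)$ to $W$. Minkowski's inequality and the second estimate in Eq.~(\ref{eq:inputs}) give $\av{W^2}_T\ll1$. Hence $\av{V_2^2}_T\ll\lambda^{5/4}$.

By part (a), $\av{(1-\cos\varphi)^2}_T\le2\av{1-\cos\varphi}_T\ll\lambda$ for large $T$. Cauchy's inequality then gives
\begin{equation}
\av{V_2(1-\cos\varphi)}_T\ll\lambda^{9/8}=\lambda\varepsilon .
\end{equation}
Also $|1-e^{-V}-V_2|\le V_1+V_2^2/2$. The real part of Eq.~(\ref{eq:master}) with $k=1$ now yields
\begin{equation}
\av{\cos\varphi}_T-e^{-\lambda}=\av{V_2}_T+O\big(\av{V_1}_T+\lambda\varepsilon\big)+o(1).
\end{equation}
Inserting Eq.~(\ref{eq:split}) and $e^{-\lambda}=1-\lambda+O(\lambda^2)$ proves part (b).

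\subsection{Proof of part (c) and the count of real energies}

The function $\xi/\overline\xi$ extends smoothly across zeros on the line $\sigma=\frac12+\delta$. After a change at finitely many points, $\varphi$ therefore has a continuous branch on $[T,2T]$. The Hadamard product gives
\begin{equation}\label{eq:derivative}
\varphi'(t)=2\sum_{\eta\ne\delta}\frac{\delta-\eta}{(\delta-\eta)^2+(t-\gamma)^2}+O(1).
\end{equation}
Each fraction has integral $\pm\pi$ over $\mathbb R$. So $f=e^{ik\varphi}\mathbf 1_{[T,2T]}$ has total variation $O(TL)$. The altered points affect only countably many $\omega$.

Let $h=T^{-1/3}$, and let $f_1$ be the convolution of $f$ with $h^{-1}K_1(t/h)$. Here $K_1$ is a Schwartz function of integral one whose Fourier transform is supported in $[-1,1]$. Then $\|f-f_1\|_1\ll hTL$. For $n\ne0$ substitute $t=\tau+n\omega$. The weights $1/|n|$ attached to a given $t$ have bounded sum, so
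\begin{equation}
\int_{\omega_1}^{\omega_2}\sum_n|f-f_1|(\tau+n\omega)\,d\omega\ll hTL .
\end{equation}
By Poisson summation,
\begin{equation}
\Big|\omega\sum_nf_1(\tau+n\omega)-\int f\Big|\ll\sum_{0<|m|\ll1/h}|\hat f(2\pi m/\omega)| .
\end{equation}
By Cauchy's inequality and Plancherel's theorem, the $m$th term has integral $O((T/|m|)^{1/2})$ over $[\omega_1,\omega_2]$. The two errors together are $\ll hTL+(T/h)^{1/2}\ll T^{2/3}L$. Dividing by $T$ and using $|\Lambda|=T/\omega+O(1)$ proves part (c).

Finally, let $\delta$ be fixed. By Eq.~(\ref{eq:inputs}), only $O(T)$ zeros up to height $2T$ have $\eta\ge\delta$. Integrating Eq.~(\ref{eq:derivative}) shows that the continuous phase increases by $TL+O(T)$ over $[T,2T]$. It therefore passes through at least $TL/\pi-O(T)$ multiples of $\pi$, and the energy is real at each of them.

\end{document}
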